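# Hardy fractions approaching unity: construction, optimization and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** With non-maximally entangled states of two $d$-level systems, Hardy's test can succeed for almost every pair, using two settings per side and three probabilities that vanish exactly. An explicit family gives a Hardy fraction above $1/2$, previously held to be a ceiling, for every $d\ge1700$. We prove that the optimal fraction is $1-[\pi^4+o(1)]/\ln^2d$, and that with $k\ge3$ settings it is $1-\Theta(d^{2/k-1})$. Finally, we show that the largest quantum violation of the associated (CGLMP) inequality, with $d$ outcomes in any Hilbert space, is $1-[\pi^4/4+o(1)]/\ln^2d$.

---

The conflict between entanglement and local realism is perhaps nowhere plainer than in Hardy's argument [1]. Three events never occur, from which a local realist infers that a fourth never occurs, and yet it does. The probability of the fourth event is the *Hardy fraction*. White, James, Eberhard and Kwiat [2] tuned the entanglement of photon pairs to maximize this fraction, and measured 9.2%. No refinement of the source can do appreciably better: with two outcomes per measurement the ideal maximum is $(5\sqrt5-11)/2\simeq9.02\%$, in any dimension [3].

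Historically, the fraction has been raised in two ways. A ladder of many settings takes it towards 50% [4]. Alternatively, Chen *et al.* [5] kept two settings and allowed $d$ ordered outcomes, reaching 41.7% numerically at $d=28000$. They concluded from their data that $1/2$ cannot be exceeded, and left the limit open. The two extensions have since been combined [6,7], giving 40.2% for five settings and $d=3$, and 36.8% in the laboratory [8]. (Certainty can be reached or approached by changing the logic of the test, e.g., with three parties [9], or with string-valued answers from many Hardy pairs [10]. Those constructions do not decide the question of Ref. [5].) In this letter, we show that the limit is one, and find how fast it is approached for every number of settings.

In brief, the test is as follows [5,6]. There are $2k$ measurements $X_0,\dots,X_{2k-1}$, with outcomes $0,\dots,d-1$. Alice chooses among the even ones and Bob among the odd ones. We require
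$$P(X_j<X_{j+1})=0,\qquad j=0,\dots,2k-2. \tag{1}$$
Local realism then gives $X_0\ge X_1\ge\dots\ge X_{2k-1}$, so the Hardy fraction $H=P(X_0<X_{2k-1})$ must vanish. The case $k=d=2$ is that of Ref. [2].

Let $H_{k,d}$ be the supremum of $H$ over all states of two $d$-level systems and all measurements obeying (1). Write $L=\ln d$ and $h_d=\sum_{y=1}^d1/y$. We prove
$$H_{2,d}>1-\frac4{h_d}\quad\text{for every }d, \tag{2}$$
and, as $d\to\infty$,
$$H_{2,d}=1-\frac{\pi^4+o(1)}{L^2}, \tag{3}$$
$$H_{k,d}=1-\Theta\!\left(d^{\,2/k-1}\right)\quad\text{for each fixed }k\ge3. \tag{4}$$
Since $h_d>L+0.577$, Eq. (2) gives more than 50% for $d\ge1700$, and more than 63% at $d=28000$.

Measurements obeying (1) are simple to produce. Write the state as $\sum_i\sqrt{\lambda_i}\,|ii\rangle$ and put $D=\mathrm{diag}(\sqrt{\lambda_i})$. Let $\Pi^j_n$ be the projector for $X_j=n$, transposed if it is Bob's. For measurements on opposite sides,
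$$P(X_i=m,X_j=n)=\|\Pi^i_mD\,\Pi^j_n\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. If $V^j_n$ is the subspace on which $X_j\le n$, with $V^j_{-1}=\{0\}$, then (1) says
$$DV^j_n\subseteq V^{j+1}_n. \tag{5}$$

Now choose an invertible $D$ and nested subspaces $V_n\subseteq\mathbb C^d$ of dimension $n+1$. Measure $X_j$ in the Gram–Schmidt basis $e^j_n$ of the subspaces $D^jV_n$ (compare [5,11]). Then (1) holds exactly, and
$$1-H=\sum_{n=0}^{d-1}\mathrm{dist}^2\!\left(De^{2k-1}_n,\,V_{n-1}\right). \tag{6}$$
What is needed is a good choice of $D$ and $V_n$.

Our first choice is exactly solvable. Label the Schmidt basis by $y=1,\dots,d$, and take $\lambda_y=y^{-2/k}/Z$ with $Z=\sum_yy^{-2/k}$. For $k=2$ this is the embezzling state of van Dam and Hayden [12]. With $(a)_n$ the rising factorial and $0\le\gamma\le1/2$, define
$$b(y)=\binom{2d}{d+y}\Big/\binom{2d}{d},\qquad \nu_\gamma(y)=y^2b(y)\frac{(1+\gamma)_{y-1}}{(2-\gamma)_{y-1}},$$
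so that $\nu_0=yb$ and $\nu_{1/2}=y^2b$. Let $V_n$ consist of the vectors $y^2\sqrt{\nu_0}\,p(y^2)$, with $p$ a polynomial of degree at most $n$. Then
$$De^{2k-1}_n=Z^{-1/2}\sqrt{\nu_0}\,q_n(y^2),$$
where the $q_n$ are the orthonormal polynomials in $y^2$ for the weight $y^{2/k}\nu_0$.

Subtracting a vector of $V_{n-1}$ changes every coefficient of $q_n$ at will, except the constant term. Hence
$$1-H=\frac1Z\sum_{n=0}^{d-1}\frac{q_n(0)^2}{K_n},\qquad \frac1{K_n}=\min_{\substack{\deg p\le n\\ p(0)=1}}\sum_y\nu_0(y)\,|p(y^2)|^2. \tag{7}$$
For any weight, the Cauchy–Schwarz inequality shows that the reciprocal of such a minimum is $\sum_{m\le n}r_m(0)^2$, where the $r_m$ are its orthonormal polynomials.

The weights $\nu_\gamma$ belong to the dual Hahn polynomials [13]. Precisely, the polynomials ${}_3F_2(-n,1-y,1+y;1+\gamma,1-d;1)$, of degree $n$ in $y^2$, are orthogonal for $\nu_\gamma$. Their squared norms are $d^2/(2C_n)$, where
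$$C_n=\frac{(1+\gamma)_n}{n!}\,\frac{(2-\gamma)_{d-1-n}}{(d-1-n)!}.$$
The square of the $n$th orthonormal polynomial at $y=0$ is therefore
$$Q_n^\gamma=\frac{2C_n}{d^2}\Big(\sum_{i=0}^nc_it_i\Big)^2,\qquad c_i=\frac{i!}{(1+\gamma)_i},\quad t_i=\frac{(-n)_i}{(1-d)_i}\ge0. \tag{8}$$

The Chu–Vandermonde identity gives $\sum_it_i=d/(d-n)$. Thus $Q_n^0=2/(d-n)$ and $K_n=\sum_{m\le n}2/(d-m)$. Summing the same identity over the degrees $0,\dots,n$ gives
$$\sum_{i=0}^n\frac{t_i}{i+1}=\frac{dK_n}{2(n+1)}. \tag{9}$$

For $k=2$ we have $q_n(0)^2=Q_n^{1/2}$. Here $c_i^2\le1/(i+1)$ by induction, because $(i+1)(i+2)\le(i+\tfrac32)^2$. Cauchy–Schwarz and (9) then yield
$$\Big(\sum_ic_it_i\Big)^2\le\frac{d^2K_n}{2(n+1)(d-n)}.$$
Let $a_m=(\tfrac12)_m/m!$, so that $C_n=4(n+1)(d-n)a_{n+1}a_{d-n}$. The $a_m$ are the Taylor coefficients of $(1-x)^{-1/2}$, so $\sum_{i=0}^ma_ia_{m-i}=1$. Therefore
$$1-H\le\frac4{h_d}\sum_{n=0}^{d-1}a_{n+1}a_{d-n}<\frac4{h_d},$$
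which proves (2).

For $k\ge3$, put $\gamma=1/k$, and let $\lesssim$ hide constants depending only on $k$. The weights $y^{2/k}\nu_0$ and $\nu_\gamma$ agree within such constants. By the minimum principle above, so do the partial sums of $q_n(0)^2$ and of $Q_n^\gamma$. Since $1/K_n$ decreases, summation by parts lets us replace one by the other in (7), at the cost of a constant.

Now $c_i\lesssim(i+1)^{-\gamma}$ and $C_n\lesssim(n+1)^\gamma(d-n)^{1-\gamma}$. Hölder's inequality gives $\sum c_it_i\lesssim(\sum t_i)^{1-\gamma}[\sum t_i/(i+1)]^\gamma$. Using (9) and $K_n\ge2(n+1)/d$,
$$\frac{Q^\gamma_n}{K_n}\lesssim(n+1)^{-\gamma}(d-n)^{\gamma-1}K_n^{2\gamma-1}\lesssim d^{1-2\gamma}\left[(n+1)(d-n)\right]^{\gamma-1}.$$
The sum over $n$ is bounded, and $Z\ge d^{1-2/k}$. Hence $1-H\lesssim d^{2/k-1}$, which is one half of (4).

Reaching the two-setting optimum (3) requires a smoother state. Label the Schmidt basis by the $d$th roots of unity $z=e^{i\theta}$, $0\le\theta<2\pi$. Let $\langle\cdot\rangle$ be the average over them, and use it as the inner product. Take $d$ large, and put
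$$\delta=L^5/d,\qquad\Lambda=\ln(1/\delta),\qquad\kappa=\pi/(2\Lambda),\qquad\zeta=1+3\delta-z,$$
$$G=\cos(\kappa\ln\zeta),\qquad f=\zeta^{-1/2}G,\qquad u=f/|f|.$$
We choose
$$D=\frac{|f|}{\sqrt{d\langle|f|^2\rangle}},\qquad V_n=\mathrm{span}\{1,z,\dots,z^n\}. \tag{10}$$
This is a tapered form of the inverse-square-root profile used for Bell inequalities in Ref. [14].

The measurement bases take a form familiar from Szegő's theory of orthogonal polynomials, which we verify directly. Write $\ln\zeta=t+i\alpha$. On the disc $|z|\le1+\delta$ we have $2\delta\le|\zeta|\le3$ and $|\alpha|<\pi/2$, so
$$\mathrm{Re}\,G=\cos\kappa t\,\cosh\kappa\alpha\ge\sin(\kappa\ln2).$$
Thus $f$ is analytic there, with $1/d\le|f|\le d$. Let $B=\lceil d/L^3\rceil$. By Cauchy's estimate, truncating the Taylor series of $f^j$, $|j|\le3$, at degree $B$ changes it on the unit circle by at most $d^3\delta^{-1}(1+\delta)^{-B}$. This is *negligible*, meaning smaller than every power of $1/d$.

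For $B<n<d-B$, consider the unit vector
$$z^nu^j=|f|^j\,z^n\bar f^{-j}=|f|^{-j}\,z^nf^j.$$
The middle form is negligibly far from $D^jV_n$. The last is negligibly far from $D^{-j}V_{n-1}^\perp=(D^jV_{n-1})^\perp$. Hence $e^j_n=z^nu^j$, up to a phase and a negligible error.

Each such outcome of $X_3$ thus has probability $1/d$, up to a negligible error, and the remaining outcomes have total probability $O(L^{-3})$. In (6), we compare $z^n|f|u^3$ with $-z^{n-1}\bar f$, which is negligibly far from $V_{n-1}$. Their difference has modulus $|f|\,|1+zu^4|$. Define $u_0=e^{i(\pi-\theta)/4}$ and $u=u_0e^{i\omega}$. Since $zu_0^4=-1$, we have $|1+zu^4|\le4|\omega|$, and so
$$1-H\le16\,\Omega+O(L^{-3}),\qquad\Omega=\frac{\langle|f|^2\omega^2\rangle}{\langle|f|^2\rangle}. \tag{11}$$

To evaluate $\Omega$, set $\sigma=-t/\Lambda$. We have $|\zeta|^2=9\delta^2+4(1+3\delta)\sin^2(\theta/2)$, and the roots are spaced much more closely than $\delta$. Those with $\sigma$ in an interval $[\sigma_1,\sigma_2]\subseteq[0,1]$ therefore contribute $(\sigma_2-\sigma_1)\Lambda/\pi+O(1)$ to $\langle|\zeta|^{-1}\rangle$, and those with $\sigma\notin[0,1]$ contribute $O(1)$. So, under the weight $|\zeta|^{-1}$, $\sigma$ becomes uniformly distributed on $[0,1]$.

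Next, $\omega=\arg G-\beta/2$, where $\beta=\alpha-(\theta-\pi)/2$. As $(\theta-\pi)/2$ is the argument of $1-z$, we have $\beta=O(\delta/|\zeta|)$. Moreover,
$$|G\arg G|\le\tfrac\pi2|\mathrm{Im}\,G|=O(\kappa),\qquad|G|\le\kappa\ln(|\zeta|/\delta)+O(\kappa).$$
So $\Lambda|G\omega|$ is uniformly bounded. On compact subsets of $0<\sigma<1$ we have $\Lambda\beta\to0$ and $|\alpha|\to\pi/2$. There $|G|\to\cos(\pi\sigma/2)$ and $\Lambda|G\omega|\to(\pi^2/4)\sin(\pi\sigma/2)$, both uniformly. Consequently
$$\Lambda^2\Omega\to\frac{\pi^4}{16}\,\frac{\int_0^1\sin^2(\pi\sigma/2)\,d\sigma}{\int_0^1\cos^2(\pi\sigma/2)\,d\sigma}=\frac{\pi^4}{16}. \tag{12}$$
Since $\Lambda/L\to1$, Eq. (11) gives $1-H\le[\pi^4+o(1)]/L^2$.

Could some other state do better? It suffices to consider pure states, since (1) passes to every component of a mixture. Local ancillas make all measurements projective without changing the Schmidt rank. Thus (5) holds on a finite-dimensional space, with at most $d$ nonzero $\lambda_i$. Define
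$$E=\sum_{m\ge n}\Pi^0_mD\,\Pi^{2k-1}_n,\qquad\epsilon^2=\|E\|_2^2=1-H.$$
Then
$$(D-E)V_n^{2k-1}\subseteq V^0_{n-1}. \tag{13}$$

For $k\ge3$ we use a theorem on triangular truncation [15]: the $i$th singular value of the triangular part of a matrix $T$ is at most $C\|T\|_1/i$. Here $C$ is an absolute constant and $\|\cdot\|_1$ is the trace norm. By (5) and $D=D^\dagger$, we have $\Pi^0_mD^k\Pi^k_n=0$ for $m<n$. By (5) and (13), $\Pi^0_m(D-E)D^{k-1}\Pi^k_n=0$ for $m\ge n$. Together,
$$D^k=\sum_{m\ge n}\Pi^0_m\,ED^{k-1}\,\Pi^k_n.$$
This is a triangular part: place the two measurement bases in separate copies of the space, and order all their vectors by outcome, those of $X_k$ first in a tie.

With $\varrho=\|ED^{k-1}\|_1$ and the $\lambda_i$ in decreasing order, it follows that $\lambda_i\lesssim(\varrho/i)^{2/k}$. Because $2(k-1)/k>1$,
$$\varrho\le\epsilon\Big(\sum_i\lambda_i^{k-1}\Big)^{1/2}\lesssim\epsilon\,\varrho^{1-1/k}.$$
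Hence $1=\sum_i\lambda_i\lesssim\varrho^{2/k}d^{1-2/k}\lesssim\epsilon^2d^{1-2/k}$, which completes (4).

For $k=2$ we obtain the sharp constant from a determinant, in the spirit of the theory of Volterra operators [15]. By (5) and (13), $N=D^3(D-E)$ maps $V^3_n$ into $V^3_{n-1}$. It is therefore nilpotent, and $\det(1-N/s^2)=1$ for all $s>0$.

Let $\epsilon_i$ be the norm of row $i$ of $E$ in the Schmidt basis. For $\lambda_i>0$, choose a complex number $\eta_i$ with
$$\sqrt{\lambda_i}\,|\eta_i|=\epsilon_i,\qquad\sqrt{\lambda_i}\,\mathrm{Re}\,\eta_i=-\mathrm{Re}\,E_{ii}.$$
Row $i$ of $1-N/s^2$ then has norm $|1-\lambda_i^2(1+\eta_i)/s^2|$. Rows with $\lambda_i=0$ have norm one. By Hadamard's inequality the product of the row norms is at least the determinant, so
$$\sum_i\ln\left|1-\frac{\lambda_i^2(1+\eta_i)}{s^2}\right|\ge0,\qquad\text{while}\quad\sum_i\lambda_i|\eta_i|^2\le\epsilon^2. \tag{14}$$

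We will average (14) over $s$. Write $1+\eta=r^2e^{\pm2i\phi}$ with $0\le\phi\le\pi/2$, and let $\ell(v)=\ln|1-(1+\eta)/v^2|$. The standard Mellin integral
$$\int_0^\infty v^p\ell(v)\,dv=\frac{\pi r^{1+p}\cos[(1+p)(\pi/2-\phi)]}{(1+p)\cos(\pi p/2)},\qquad|p|<1,$$
and its derivative at $p=0$ give, uniformly in $\eta\in\mathbb C$,
$$\int\ell\,dv=\pi r\sin\phi\le\tfrac\pi2|\eta|+O(|\eta|^2),$$
$$\int\ell\ln v\,dv=\pi r\left[(\ln r-1)\sin\phi-(\tfrac\pi2-\phi)\cos\phi\right]=-\tfrac{\pi^2}2+O(|\eta|).$$
Rescaling $v$ by $r$ also gives $\int|\ell|\ln^2v\,dv=O(r+r\ln^2r)=O(1+|\eta|)$.

Fix $0<c<\pi/2$, and $\tau_0>0$ with $c(1+2\tau_0)<\pi/2$. Let $a(\tau)\ge0$ be smooth, compactly supported, and equal to $\tan[c(\tau+2\tau_0)]$ on $[-\tau_0,1]$. On that interval $a'=c(1+a^2)$. Multiply (14) by $a(1+L^{-1}\ln s)$ and integrate over $s>0$. In the $i$th term substitute $s=\lambda_iv$, and expand $a$ to first order about $\tau_i=1+L^{-1}\ln\lambda_i$. The three estimates give
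$$0\le\sum_i\lambda_i\left[\frac\pi2a(\tau_i)|\eta_i|-\frac{\pi^2}{2L}a'(\tau_i)\right]+O(\epsilon^2+L^{-2}).$$

The dimension enters only now: the indices with $\tau_i<-\tau_0$ carry total weight at most $d^{-\tau_0}$. With $A^2=\sum_i\lambda_ia(\tau_i)^2$, Cauchy–Schwarz gives
$$\frac{\pi^2c}{2L}(1+A^2)\le\frac\pi2A\epsilon+O(\epsilon^2+L^{-2}).$$
Since $A\le(1+A^2)/2$, we find $\liminf\epsilon L\ge2\pi c$. Letting $c\to\pi/2$ completes the proof of (3).

In practice the probabilities in (1) are never exactly zero. An experiment such as that of Ref. [2] instead tests the local-realistic inequality
$$I=H-p_1-p_2-p_3\le0,\qquad p_j=P(X_{j-1}<X_j).$$
This is the Zohren–Gill form [16] of the Collins–Gisin–Linden–Massar–Popescu (CGLMP) inequality [17]. Let $I_d$ be its quantum supremum for $d$ outcomes, with no restriction on the dimension. It is known that $I_d\to1$ [14]. Optimality of the customary Fourier measurements is conjectured, and has been checked numerically up to $d=19$ [18]. We show that
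$$I_d=1-\frac{\pi^4/4+o(1)}{L^2}, \tag{15}$$
and that Fourier measurements attain this rate. With $p_4=1-H$, the task is to minimize $p_1+p_2+p_3+p_4$.

For attainability, keep the state (10), but measure $X_j$ in the shifted Fourier basis $z^nu_0^j$. Since $u_0^3=-\bar z\bar u_0$, each $p_j$ is a sum of terms $\mathrm{dist}^2(Dz^n\bar u_0,V_n)$, each at most $1/d$. For $n>B$, compare $z^n|f|\bar u_0$ with $z^n\bar f$, which is negligibly far from $V_n$. This gives $p_j\le\Omega+O(L^{-3})$, and (12) supplies the constant.

For the converse, take a pure state $\psi$ and projective measurements, and regard the $X_j$ as operators on the joint space. We may assume $p_j=O(L^{-2})$. Define
$$Z_j=X_{j-1}-X_j+\tfrac14\quad(j=1,2,3),\qquad Z_4=X_3-X_0-\tfrac34.$$
Then $|Z_j|<d$ and $p_j=P(Z_j<0)$. Let $\psi_j(x)$ be the component of $\psi$ with $Z_j=x$. For a real function $F$ on the half-integers, put
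$$S_{12}=\mathrm{Re}\sum_{x,y}F(x+y)\langle\psi_1(x)|\psi_2(y)\rangle,$$
and define $S_{34}$ likewise. Since Alice's operators commute with Bob's, $e^{i\theta Z_1}e^{i\theta Z_2}=(e^{i\theta Z_3}e^{i\theta Z_4})^\dagger$. Comparing Fourier coefficients of the expectation values gives
$$S_{12}+S_{34}=0\quad\text{for every odd }F. \tag{16}$$

Fix $0<c<\pi/2$, and put $\mu=c/L$ and $w(t)=\sec^2\mu t$. On $[0,L]$, $w$ is bounded and $0\le w'=O(1/L)$. We choose the odd function with
$$F(s)=1+\int_0^Lw'(t)\,g_t(s)\,dt,\qquad g_t(s)=1-\exp(-se^{-t}),\qquad s>0.$$

Consider a rectangle of values $(x,y)$, whose two sides carry components of $\psi$ of norms $U$ and $W$. A product of a function of $x$ and a function of $y$, both bounded by one, contributes at most $UW$ to a sum like $S_{12}$ on that rectangle. This has two consequences.

First, if $x+y$ has constant sign on the rectangle, $F$ contributes $O(UW)$. For positive sign, let $x_0$ be the least $x$, and factor each exponential using $x+y=(x-x_0)+(y+x_0)$. For negative sign, use oddness.

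Second, if $|x|,|y|\le e^T$ on the rectangle, with $0\le T\le L$, the contribution is at most
$$\left[\frac2{\pi\mu}\tan\mu T+O(1)\right]UW \tag{17}$$
in modulus. To see this, note that for half-integer $s$,
$$F(s)=\frac2\pi\int_0^\infty\Phi(\theta)\sin\theta s\,\frac{d\theta}\theta,\qquad\Phi(\theta)=\frac{\theta\,\mathbf 1_{\theta<\pi}}{2\sin(\theta/2)}+\int_0^L\frac{w'(t)\,dt}{1+\theta^2e^{2t}},$$
and $\Phi$ is bounded. For $\theta<e^{-T}$, the addition formula writes $\sin\theta(x+y)$ as two products, each bounded by $\theta e^T$. This range gives $O(UW)$. For $\theta>e^{-T}$, the sine is an average of two products of phases, and
$$\int_{e^{-T}}^\infty\Phi\,\frac{d\theta}\theta=T+\int_0^Tw'(t)(T-t)\,dt+O(1)=\frac{\tan\mu T}\mu+O(1).$$
This proves (17).

We now split $S_{12}$ by the signs of $x$ and $y$. Let $m_j=\sum_{x>0}F(x)\|\psi_j(x)\|^2$. For $x,y>0$,
$$F(x+y)=F(x)+F(y)-\Big[1+\int_0^Lw'(t)\,g_t(x)g_t(y)\,dt\Big].$$
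The first two terms contribute $m_1+m_2+o(1)$, because $\sum_{x>0}\psi_j(x)$ is within $\sqrt{p_j}$ of $\psi$. The bracket contributes at most $(m_1+m_2)/2$, by Cauchy–Schwarz and $g_t^2\le g_t$. This quadrant thus gives at least $(m_1+m_2)/2-o(1)$. The quadrant $x,y<0$ gives $O(\sqrt{p_1p_2})=o(1)$.

For $x>0>y$, let $M=\lceil\sqrt L\rceil$ and $T_l=lL/M$. Divide the values of $|x|$ and $|y|$ into $M$ consecutive shells with upper edges $e^{T_l}$, carrying components of norms $U_l$ and $W_l$. On pairs of different shells $x+y$ has constant sign, so these pairs give $O(M\sqrt{p_2})=o(1)$ in total. By (17), the pairs of equal shells give in modulus at most
$$\frac12\sum_lU_l^2\tan^2\mu T_l+\frac{2p_2}{\pi^2\mu^2}+o(1).$$
On shell $l$ we have $F(x)\ge w(T_{l-1})-O(1/L)=1+\tan^2\mu T_l-o(1)$. The first term is therefore at most $(m_1-1)/2+o(1)$.

The quadrant $y>0>x$ is symmetric. On adding the four quadrants the $m_j$ cancel, leaving
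$$S_{12}\ge1-\frac{2(p_1+p_2)}{\pi^2\mu^2}-o(1).$$
The same holds for $S_{34}$, with $p_3+p_4$. Equation (16) now gives $\sum_jp_j\ge[\pi^2c^2-o(1)]/L^2$, and $c\to\pi/2$ proves (15).

Setting $p_1=p_2=p_3=0$ shows that the logarithmic law in (3) is device independent: with $d$ outcomes, a larger Hilbert space could lower the constant $\pi^4$ by at most a factor of four. Whether it can lower it at all remains open, as do the constants in (4) and the exact optima at general finite $d$. Equations (3) and (15) are asymptotic, and should not be read as estimates for the small dimensions of present Hardy experiments.

In conclusion, Hardy's test with ordered outcomes has no ceiling below certainty. Two settings per side and three exact zeros suffice for nearly every pair to contradict local realism. The fraction of pairs that fail to do so falls, at best, as $\pi^4/\ln^2d$, and a third setting turns this logarithm into a power law.

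---

[1] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

[2] A. G. White, D. F. V. James, P. H. Eberhard and P. G. Kwiat, Phys. Rev. Lett. **83**, 3103 (1999).

[3] R. Rabelo, L. Y. Zhi and V. Scarani, Phys. Rev. Lett. **109**, 180401 (2012).

[4] D. Boschi, S. Branca, F. De Martini and L. Hardy, Phys. Rev. Lett. **79**, 2755 (1997).

[5] J.-L. Chen, A. Cabello, Z.-P. Xu, H.-Y. Su, C. Wu and L. C. Kwek, Phys. Rev. A **88**, 062116 (2013); arXiv:1308.4468. Their $A_2,B_1,A_1,B_2$ are our $X_0,X_1,X_2,X_3$.

[6] H.-X. Meng *et al.*, Phys. Rev. A **98**, 062103 (2018).

[7] K.-S. Chen, S. Mal, G. N. M. Tabia and Y.-C. Liang, arXiv:2311.02045, who also study tests in which one zero is relaxed.

[8] D. Zhang, X. Qiu, T. Ma, W. Zhang and L. Chen, arXiv:2001.06245.

[9] S. Mansfield, arXiv:1608.07299. As noted there, the fraction of Ref. [5], and hence ours, is a sum over all outcome pairs with $X_0<X_3$.

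[10] L. Mančinska and T. Vidick, arXiv:1402.4145. Their two-question game is won with probability $1-O(d^{-0.13})$.

[11] Z.-P. Xu, H.-Y. Su and J.-L. Chen, arXiv:1406.5812.

[12] W. van Dam and P. Hayden, Phys. Rev. A **67**, 060302(R) (2003).

[13] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.6, with $x=y-1$, $\delta=1-\gamma$ and $N=d-1$.

[14] S. Zohren, P. Reska, R. D. Gill and W. Westra, arXiv:1003.0616.

[15] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, 1970). The truncation bound appears in the form used here in A. Aleksandrov and V. Peller, arXiv:2207.02975, Eq. (8.1).

[16] S. Zohren and R. D. Gill, Phys. Rev. Lett. **100**, 120406 (2008).

[17] D. Collins, N. Gisin, N. Linden, S. Massar and S. Popescu, Phys. Rev. Lett. **88**, 040404 (2002).

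[18] H.-Y. Hsu *et al.*, arXiv:2601.02893.
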